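\documentclass[12pt]{article}

\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.8in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\td}{\overline{\mathrm{td}}}

\begin{document}
\title{A short proof that defective coloring is perfect for minors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The defective chromatic number of a graph class is the least number of colors with which its members can be colored so that all color classes induce subgraphs of uniformly bounded maximum degree.
Liu proved that for every minor-closed family this number attains the lower bound given by closures of rooted trees, as conjectured by Ossona de Mendez, Oum, and Wood.
We give a short, self-contained proof.
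The coloring is a single greedy pass through an ordering with bounded weak coloring number, in which a subgraph of bounded maximum degree is ignored.
The argument gives an explicit defect and also applies to classes with bounded expansion.
\end{abstract}

\section{Introduction}

A {\it $k$-coloring} of a graph assigns one of the colors $1,\dots,k$ to each vertex.
It has {\it defect} $d$ if every vertex has at most $d$ neighbors of its own color, so defect $0$ means that the coloring is proper.
Hadwiger \cite{h} conjectured that graphs with no $K_{t+1}$-minor have proper $t$-colorings; a counterexample was recently announced in \cite{oai}.
The statement is true once a bounded defect is allowed, as Edwards, Kang, Kim, Oum, and Seymour \cite{ekkos} showed.
This raises the question of how many colors an arbitrary minor-closed family needs.

For a class $\F$ of graphs, the {\it defective chromatic number} $\chi_\Delta(\F)$ is the least $k$ for which there is an integer $d$ such that all members of $\F$ have $k$-colorings with defect $d$.
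It is $\infty$ if there is no such $k$.
See \cite{w_survey} for background.

The standard lower bound comes from the following graphs.
Let $\CT_{1,k}=K_1$, and obtain $\CT_{h+1,k}$ from $k$ disjoint copies of $\CT_{h,k}$ by adding a {\it root} adjacent to all their vertices.
Thus $\CT_{h,k}$ is the closure of the complete $k$-ary tree with $h$ levels.
In a coloring of $\CT_{h+1,k}$ with defect $k-1$, one of the $k$ copies misses the color of the root.
By induction, every coloring of $\CT_{h,k}$ with defect $k-1$ uses at least $h$ colors.
Hence $\chi_\Delta(\F) \geq \omega_\Delta(\F)$, where $\omega_\Delta(\F)$ is the supremum of those $h$ for which $\F$ contains $\CT_{h,k}$ for infinitely many $k$ (and is $0$ if there is no such $h$).
Liu proved that minor-closed families have no other obstruction.

\begin{theorem}[\cite{liu}] \label{main_intro}
If $\F$ is a minor-closed family, then $\chi_\Delta(\F)=\omega_\Delta(\F)$.
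\end{theorem}

The {\it connected tree-depth} $\td(H)$ of a graph $H$ is the least $h$ such that some $\CT_{h,k}$ contains $H$ as a subgraph.
As explained in \cite{liu}, Theorem \ref{main_intro} is equivalent to the conjecture of Ossona de Mendez, Oum, and Wood \cite{oow} that the class of $H$-minor free graphs has defective chromatic number $\td(H)-1$.
Before Liu's work, the case $\td(H) \leq 3$ was settled in \cite{oow}, an upper bound exponential in $\td(H)$ was given by Norin, Scott, Seymour, and Wood \cite{nssw}, and Theorem \ref{main_intro} was proved for families of bounded tree-depth by Norin, Scott, and Wood \cite{nsw}.
Applications to clustered coloring and to infinite graphs can be found in \cite{liu}.

To our knowledge, Liu's is the only earlier proof of Theorem \ref{main_intro}.
It shrinks the graph through a sequence of minors.
Each step finds a homogeneous structure by Ramsey-type arguments and must preserve twelve conditions, several of which have many parts.
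The purpose of this paper is to give a short proof that needs none of this machinery.

We use only one consequence of excluding a clique minor.
Given a linear ordering of $V(G)$, a positive integer $r$ and a vertex $v$, let
$$W_r(v)=\{\min X: \ v \in X \subseteq V(G), \ G[X] \text{ is connected}, \ |X| \leq r\}.$$
We call the ordering {\it $(r,c)$-sparse} if $|W_r(v)| \leq c$ for every vertex $v$.
The least $c$ for which $G$ has such an ordering is the weak $(r-1)$-coloring number of Kierstead and Yang \cite{ky}.
For each $r$, this number is bounded on every proper minor-closed family \cite{z,hoqrs}.
So the following result implies Theorem \ref{main_intro}.

\begin{theorem} \label{sparse_color}
Let $h \geq 2$, $k$ and $c$ be positive integers, and let $r=(k+h^2)^h$.
Let $G$ be a graph with an $(r,c)$-sparse ordering.
If no subgraph of $G$ on at most $r$ vertices has a $\CT_{h,k}$-minor, then $G$ has an $(h-1)$-coloring with defect $c+(krc^h+1)^{h^2}$.
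\end{theorem}

Zhu \cite{z} proved that for each $r$, the weak $r$-coloring number is bounded on every class with bounded expansion.
So Theorem \ref{sparse_color} applies to these classes as well, whether or not they are minor-closed.

\subsection{Proof sketch} \label{subsec:sketch}

We color greedily along the ordering, ignoring certain {\it light} edges.
The defect is bounded provided that the light edges form a graph of bounded maximum degree.
The task is to choose them so that color $h$ is never needed.

A {\it petal} on a set $S$ of vertices is a small connected set that attaches a $\CT_{h-|S|,k}$-minor to every vertex of $S$.
For example, a vertex of color $h$ is a petal on a set of $h-1$ earlier neighbors with distinct colors.
A petal on the empty set contains the forbidden minor.
If $S$ has $k+1$ disjoint petals, then we call it {\it rich}, and we can spend one of its vertices as a new root to get a petal on a smaller set.

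The obstacle to repeating this step is that the smaller set need not be rich.
However, if a set is not rich, then only boundedly many vertices can be the first vertex of one of its petals.
We record these exceptional vertices in advance, in a digraph $D$ of bounded out-degree.
An edge is light if a short directed path of $D$ joins its ends.

Now let $S$ be a rich set whose vertices have distinct colors.
We absorb the last few vertices of $S$ into the new petal, stopping at the first place where the chain of exceptions breaks.
The absorbed vertices did not influence each other's colors.
The greedy rule therefore lets us replace all but one of them by earlier neighbors, keeping the colors distinct, and the remaining one becomes the root.
This gives a smaller rich set with distinct colors, and eventually the forbidden minor.

Several of these ideas come from Liu's proof \cite{liu}: the greedy coloring, the way a $\CT_{j+1,k}$-minor is assembled from $\CT_{j,k}$-minors, and the replacement of vertices by neighbors of smaller color.
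Petals are a bounded-size version of the branch sets in condition (D10) of that paper.
Norin, Scott, and Wood \cite{nsw} put a vertex in the group of its parent when the structure below it is rarely repeated, and $D$ plays a similar role here.
The packing step in Lemma \ref{outdegree} is the familiar one from the sunflower lemma \cite{er}.
What is new is that all exceptions are determined at the outset from one fixed ordering of $G$.
This reduces the analysis to the consideration of a single smallest set.

\subsection{Organization and notations}

Section \ref{sec:petals} defines petals and the digraph $D$, and Section \ref{sec:color} proves Theorem \ref{sparse_color}.
Section \ref{sec:order} recalls why sparse orderings exist and deduces Theorem \ref{main_intro}.
We include the known proof of their existence, so the proof of Theorem \ref{main_intro} relies on no outside result.

Graphs are finite and simple, and $[m]=\{1,\dots,m\}$.
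A set $X \subseteq V(G)$ is {\it connected} if it is nonempty and $G[X]$ is connected.
Two disjoint sets are {\it adjacent} if some edge has an end in each.
A {\it model} of a graph $H$ is a family of pairwise disjoint connected {\it branch sets}, one for each vertex of $H$, such that adjacent vertices have adjacent branch sets.
Thus $H$ is a minor of $G$ exactly when $G$ contains a model of $H$.
When vertices are compared, it is always in the given ordering.

\section{Petals and rich sets} \label{sec:petals}

In this section and the next, $h,k,c,r$, the graph $G$ and its ordering are as in Theorem \ref{sparse_color}.
We write $q=k+h^2$, so that $r=q^h$, and we abbreviate $W_r(v)$ to $W(v)$.

Let $S \subseteq V(G)$ with $|S| \leq h-1$, and let $j=h-|S|$.
A {\it petal on $S$} is a connected set $X$ with the following properties.
\begin{enumerate}
\item[(P1)] Every vertex of $S$ is smaller than every vertex of $X$.
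\item[(P2)] $|X| \leq q^j$.
\item[(P3)] There are pairwise disjoint connected sets $A_s$ with $s \in A_s \subseteq X \cup \{s\}$, for $s \in S$, and a model of $\CT_{j,k}$ in $G[X]$, such that every $A_s$ is disjoint from and adjacent to every branch set of this model.
\end{enumerate}
Every $s \in S$ has a neighbor in $X$, since the union of $A_s$ with a branch set is a connected subset of $X \cup \{s\}$ properly containing $\{s\}$.
By the hypothesis of Theorem \ref{sparse_color}, there is no petal on the empty set.

A set $S$ with $1 \leq |S| \leq h-1$ is {\it rich} if there are $k+1$ pairwise disjoint petals on $S$, and is {\it poor} otherwise.
Let $D$ be the digraph on $V(G)$ in which
\begin{center}
$(u,w)$ is an arc if and only if $w=\min X$ for some petal $X$ on some poor set $S \subseteq W(u)$.
\end{center}

\begin{lemma} \label{outdegree}
Every vertex has out-degree at most $krc^h$ in $D$.
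\end{lemma}

\begin{proof}
For each vertex $u$, the set $W(u)$ has at most $c^{h-1}$ nonempty subsets of size at most $h-1$.
So it suffices to show that for each poor set $S$, at most $krc$ vertices are minima of petals on $S$.
Let $Z$ be the union of a maximal family of pairwise disjoint petals on $S$.
Then $|Z| \leq kr$.
Every petal $X$ on $S$ contains some $z \in Z$, and $\min X \in W(z)$ because $X$ is connected and $|X| \leq r$.
\end{proof}

The next lemma builds the minor required for a petal on a smaller set.

\begin{lemma} \label{assemble}
Let $X_0,\dots,X_k$ be pairwise disjoint petals on $S$.
Let $b_1,\dots,b_n$ be distinct vertices of $S$, where $n \geq 1$, and let $f_2,\dots,f_n$ be distinct vertices outside $S$ such that each $f_i$ is adjacent to $b_i$.
Let
$$S'=(S-\{b_1,\dots,b_n\}) \cup \{f_2,\dots,f_n\}.$$
If a set $Y \subseteq V(G)-S'$ contains $\{b_1,\dots,b_n\} \cup X_0 \cup \dots \cup X_k$, then {\rm (P3)} holds for $S'$ and $Y$.
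\end{lemma}

\begin{proof}
Let $j=h-|S|$, so that $h-|S'|=j+1$.
For $0 \leq \alpha \leq k$, let $A^\alpha_s$ (for $s \in S$) and $\M_\alpha$ be the sets and the model of $\CT_{j,k}$ given by (P3) for $X_\alpha$.
Put $A_s=\bigcup_\alpha A^\alpha_s$.
The sets $A_s$ are connected and pairwise disjoint, and each is disjoint from and adjacent to all branch sets of $\M_0,\dots,\M_k$.

Let $R$ be the union of $A_{b_1}$ and one branch set of $\M_0$.
Then $R$ is connected, and together with $\M_1,\dots,\M_k$ it forms a model of $\CT_{j+1,k}$ in $G[Y]$, with $R$ as the root.
Each $A_s$ with $s \neq b_1$ is adjacent to all branch sets of this model; it is adjacent to $R$ through the branch set taken from $\M_0$.
To obtain (P3), assign $A_s$ to each $s \in S-\{b_1,\dots,b_n\}$, and assign $A_{b_i} \cup \{f_i\}$ to each $f_i$.
All sets remain disjoint, since no $f_i$ lies in $S \cup Y$.
\end{proof}

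\section{Using rich sets to color} \label{sec:color}

\noindent{\bf Proof of Theorem \ref{sparse_color}:}
Call an edge $uw$ of $G$ with $u<w$ {\it light} if $D$ has a directed path from $u$ to $w$ of length at most $h^2$, and {\it heavy} otherwise.
A {\it parent} of a vertex $w$ is a smaller vertex joined to $w$ by a heavy edge.
Color the vertices in increasing order, letting $\phi(w)$ be the least positive integer that is not the color of a parent of $w$.

Every edge whose ends have the same color is light.
A vertex $u$ has at most $c$ smaller neighbors, since they all lie in $W(u)$.
By Lemma \ref{outdegree}, it is joined by light edges to at most $(krc^h+1)^{h^2}$ larger vertices.
So $\phi$ has the required defect, and it remains to show that it uses only colors in $[h-1]$.

Suppose that $\phi(v) \geq h$ for some vertex $v$.
Call a set {\it rainbow} if its vertices have distinct colors.

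\medskip

\noindent{\bf Claim 1:} There is a rainbow rich set.

\noindent{\bf Proof of Claim 1:}
Let $S$ consist of one parent of $v$ of each color in $[h-1]$, and let $u=\max S$.
Then $\{v\}$ is a petal on $S$.
For each $s \in S$, the connected set $\{s,v,u\}$ has minimum $s$, so $S \subseteq W(u)$.
If $S$ were poor, then $(u,v)$ would be an arc of $D$, and the edge $uv$ would be light.
But $u$ is a parent of $v$.
$\Box$

\medskip

Let $S$ be a rainbow rich set of minimum size, and let $X_0,\dots,X_k$ be pairwise disjoint petals on $S$.
For all $s,s' \in S$ with $\phi(s')<\phi(s)$, the greedy rule gives a parent $f(s,s')$ of $s$ with color $\phi(s')$.
List the vertices of $S$ together with these chosen parents, without repetition, as
$$p_1<p_2<\dots<p_m.$$
Then $p_m=\max S$ and $m \leq |S|+\binom{|S|}{2} \leq h^2-1$.
For $i \in [m]$, let
$$Y_i=\{p_i,\dots,p_m\} \cup X_0 \cup \dots \cup X_k.$$

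\noindent{\bf Claim 2:} Each $Y_i$ is connected, has minimum $p_i$, and has size at most $q^{h-|S|+1} \leq r$.
In particular, $p_i \in W(p_{i'})$ whenever $i \leq i'$.

\noindent{\bf Proof of Claim 2:}
The petals are connected, and every vertex of $S$ has a neighbor in each of them.
Since $p_m \in S \cap Y_i$, the set $(S \cap Y_i) \cup X_0 \cup \dots \cup X_k$ is connected.
Any other vertex of $Y_i$ is a parent of a vertex of $S$, which is larger and hence also lies in $Y_i$.
So $Y_i$ is connected.
Its minimum is $p_i$ by (P1).
Finally, (P2) gives $|Y_i| \leq (k+1)q^{h-|S|}+h^2-1 \leq q^{h-|S|+1}$.
$\Box$

\medskip

Let $\ell \in [m]$ be least such that $p_\ell p_{\ell+1} \cdots p_m$ is a directed path in $D$; the one-vertex path $p_m$ is allowed.
Let $B=\{p_\ell,\dots,p_m\}$.
Since $m<h^2$, every edge of $G$ with both ends in $B$ is light.

Write $S \cap B=\{b_1,\dots,b_n\}$ with $\phi(b_1)<\dots<\phi(b_n)$.
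Here $n \geq 1$, as $p_m \in S$.
Let $f_i=f(b_i,b_{i-1})$ for $2 \leq i \leq n$, and let
$$S'=(S-B) \cup \{f_2,\dots,f_n\}.$$

\noindent{\bf Claim 3:} $S'$ is a rainbow subset of $\{p_1,\dots,p_{\ell-1}\}$ of size $|S|-1$, and $Y_\ell$ is a petal on $S'$.

\noindent{\bf Proof of Claim 3:}
The edge $f_ib_i$ is heavy and $b_i \in B$, so $f_i \notin B$.
Hence $S' \subseteq \{p_1,\dots,p_{\ell-1}\}$.
The vertices $f_2,\dots,f_n$ have the colors of $b_1,\dots,b_{n-1}$, which are distinct and do not occur on $S-B$.
So these vertices are distinct and lie outside $S$, and $S'$ is rainbow with $|S'|=|S|-1$.
Now Claim 2 shows that $Y_\ell$ is connected and satisfies (P1) and (P2) for $S'$, and Lemma \ref{assemble} gives (P3).
$\Box$

\medskip

There is no petal on the empty set, so $S' \neq \emptyset$, and therefore $\ell \geq 2$.
The minimality of $S$ implies that $S'$ is poor, and $S' \subseteq W(p_{\ell-1})$ by Claims 2 and 3.
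As $Y_\ell$ is a petal on $S'$ with minimum $p_\ell$, the pair $(p_{\ell-1},p_\ell)$ is an arc of $D$.
This contradicts the choice of $\ell$.
$\Box$

\section{Sparse orderings} \label{sec:order}

The following lemma and its proof are due to van den Heuvel, Ossona de Mendez, Quiroz, Rabinovich, and Siebertz \cite{hoqrs}, building on work of Andreae \cite{a}.
Their bound is polynomial in $r$.
A cruder count is enough for us.

\begin{lemma}[\cite{hoqrs}] \label{ordering}
For all integers $t \geq 2$ and $r \geq 1$, every graph $G$ with no $K_t$-minor has an $(r,2rt^r)$-sparse ordering.
\end{lemma}

\begin{proof}
We partition $V(G)$ into connected parts $H_1,H_2,\dots$, chosen one at a time.
We maintain the property that for each component of the graph induced by the uncovered vertices, the chosen parts adjacent to it are pairwise adjacent.

To choose $H_i$, let $C_i$ be the vertex set of such a component.
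The parts adjacent to $C_i$ form, with $C_i$, a model of a complete graph, so there are at most $t-2$ of them.
Fix $x \in C_i$.
For each of these parts, take a shortest path in $G[C_i]$ from $x$ to a vertex with a neighbor in that part.
Let $H_i$ consist of $x$ and the vertices of these paths.
Then $H_i$ is adjacent to every earlier part adjacent to $C_i$, and it is adjacent to no other uncovered component, so the property is maintained.

Order $V(G)$ so that $H_i$ precedes $H_{i'}$ whenever $i<i'$.
Fix a vertex $v$, say $v \in H_b$.
Consider any $u \in W_r(v)$, say $u \in H_a$, and let $X$ be a connected set with $v \in X$, $|X| \leq r$ and $\min X=u$.

We first bound $|W_r(v) \cap H_a|$.
The set $X$ avoids $H_1,\dots,H_{a-1}$, so $X \subseteq C_a$, and $u$ is within distance $r-1$ of $v$ in $G[C_a]$.
A shortest path in $G[C_a]$ contains at most $2r-1$ vertices this close to $v$, and $H_a$ is a union of at most $t$ shortest paths.
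So $|W_r(v) \cap H_a| \leq 2rt$.

We next bound the number of possible indices $a$.
Let $F$ be the graph on the indices in which two are adjacent when their parts are.
By construction, the smaller neighbors of any index form a clique of size at most $t-2$.
The indices of the parts meeting $X$ induce a connected subgraph of $F$ with at most $r$ vertices and with minimum $a$.
Take an induced path from $b$ to $a$ in this subgraph.
No internal vertex of the path is larger than both of its neighbors on it, as those two would be adjacent.
Since the path ends at its minimum, it is decreasing.
So there are at most $\sum_{i=0}^{r-1}(t-2)^i \leq t^{r-1}$ possibilities for $a$, and $|W_r(v)| \leq 2rt^r$.
\end{proof}

\begin{theorem} \label{main}
For all integers $h \geq 2$ and $k \geq 1$, there is an integer $d$ such that all $\CT_{h,k}$-minor free graphs have $(h-1)$-colorings with defect $d$.
\end{theorem}

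\begin{proof}
Let $t=|V(\CT_{h,k})|$ and $r=(k+h^2)^h$.
A graph with no $\CT_{h,k}$-minor has no $K_t$-minor, so it has an $(r,2rt^r)$-sparse ordering by Lemma \ref{ordering}.
Apply Theorem \ref{sparse_color} with $c=2rt^r$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main_intro}:}
We saw in the introduction that $\chi_\Delta(\F) \geq \omega_\Delta(\F)$, so we may assume that $\omega_\Delta(\F)$ is finite.
If it is $0$, then $K_1 \notin \F$, so no member of $\F$ has a vertex and no colors are needed.
Otherwise, let $h=\omega_\Delta(\F)+1 \geq 2$, and choose $k$ with $\CT_{h,k} \notin \F$.
Since $\F$ is minor-closed, none of its members has a $\CT_{h,k}$-minor.
Theorem \ref{main} gives $\chi_\Delta(\F) \leq h-1=\omega_\Delta(\F)$.
$\Box$

\begin{thebibliography}{99}

\bibitem{a} T. Andreae, {\it On a pursuit game played on graphs for which a minor is excluded}, J. Combin. Theory Ser. B 41 (1986), 37--47.

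\bibitem{ekkos} K. Edwards, D. Y. Kang, J. Kim, S. Oum, and P. Seymour, {\it A relative of Hadwiger's conjecture}, SIAM J. Discrete Math. 29 (2015), 2385--2388.

\bibitem{er} P. Erd\H{o}s and R. Rado, {\it Intersection theorems for systems of sets}, J. London Math. Soc. 35 (1960), 85--90.

\bibitem{h} H. Hadwiger, {\it \"{U}ber eine Klassifikation der Streckenkomplexe}, Vierteljschr. Naturforsch. Ges. Z\"{u}rich 88 (1943), 133--142.

\bibitem{hoqrs} J. van den Heuvel, P. Ossona de Mendez, D. Quiroz, R. Rabinovich, and S. Siebertz, {\it On the generalised colouring numbers of graphs that exclude a fixed minor}, European J. Combin. 66 (2017), 129--144. arXiv:1602.09052.

\bibitem{ky} H. A. Kierstead and D. Yang, {\it Orderings on graphs and game coloring number}, Order 20 (2003), 255--264.

\bibitem{liu} C.-H. Liu, {\it Defective coloring is perfect for minors}, Combinatorica 44 (2024), 467--507. arXiv:2208.10729.

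\bibitem{nssw} S. Norin, A. Scott, P. Seymour, and D. R. Wood, {\it Clustered colouring in minor-closed classes}, Combinatorica 39 (2019), 1387--1412. arXiv:1708.02370.

\bibitem{nsw} S. Norin, A. Scott, and D. R. Wood, {\it Clustered colouring of graph classes with bounded treedepth or pathwidth}, Combin. Probab. Comput. 32 (2023), 122--133. arXiv:2012.05554.

\bibitem{oai} OpenAI, {\it A counterexample to Hadwiger's conjecture}, preprint (2026), github.com/openai/math.

\bibitem{oow} P. Ossona de Mendez, S. Oum, and D. R. Wood, {\it Defective colouring of graphs excluding a subgraph or minor}, Combinatorica 39 (2019), 377--410. arXiv:1611.09060.

\bibitem{w_survey} D. R. Wood, {\it Defective and clustered graph colouring}, Electron. J. Combin. (2018), Dynamic Survey DS23.

\bibitem{z} X. Zhu, {\it Colouring graphs with bounded generalized colouring number}, Discrete Math. 309 (2009), 5562--5568.

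\end{thebibliography}

\end{document}
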